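\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref,times,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}[thm]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\one{\mathbf{1}}
\def\tr{\operatorname{tr}}

\numberwithin{equation}{section}
\begin{document}

\title{Wegner and Minami estimates for non-monotone Schr\"odinger
operators at arbitrary disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Schr\"odinger operators on $\Z^d$, $d\geq2$, with invertible
matrix hopping and a matrix potential which depends non-monotonically on
bounded random parameters. Under a covering condition, we prove that the
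Wegner estimate holds in the same form as for the Anderson model, at every
strength of the disorder and outside a finite set of energies. This set is
determined by an algebraic condition, depends neither on the coupling nor
on the distribution, and cannot be omitted. Under explicit algebraic
hypotheses we also bound the fractional moments of the resolvent and prove
a Minami-type estimate, which yields Poisson statistics in the localised
regime. In particular, the models of Spencer and of Fr\"ohlich have a
bounded density of states at all energies and all couplings.
\end{abstract}

\section{Introduction}
\subsection{Random block operators}

Much of the theory of the Anderson model rests on three a priori estimates.
Wegner's estimate \cite{W} bounds the mean number of eigenvalues in a short
interval. The estimate of Aizenman and Molchanov \cite{AM} bounds the
fractional moments of the resolvent. Minami's estimate \cite{M} shows that
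a short interval rarely contains two eigenvalues. All three hold at every
energy and every coupling, whether or not the states are localised. Their
proofs use the fact that raising the potential at one site raises every
eigenvalue.

For block operators this is no longer so. Two standard examples are
Spencer's model and Fr\"ohlich's model, with the potentials
\begin{equation}\label{eq:models}
\begin{pmatrix} v(x) & a\\ a & -v(x)\end{pmatrix}
\qquad\text{and}\qquad U(x)^*A_0\,U(x)~,
\end{equation}
respectively, where $A_0$ is a fixed Hermitian matrix and the $U(x)$ are
Haar distributed in $SU(k)$. Bogoliubov--de Gennes operators and lattice
Dirac operators with a random mass are of the same kind. Here the derivative
of an eigenvalue with respect to a random parameter is an indefinite
quadratic form in the eigenfunction, and all these derivatives could
conceivably vanish together.

Elgart, Shamis and Sodin \cite{ESS} treated the $k\times k$ potentials
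$v(x)A+B$, with $A$ invertible, at strong disorder. They obtained the a
priori bound on the resolvent together with localisation, and deduced, for
a bounded and compactly supported density, that the integrated density of
states is H\"older continuous with any exponent below $1/k$. Their starting
point was Spencer's conjecture that the exponent is at least $1/2$ for the
first model in (\ref{eq:models}). Their method needs the hopping to be
small, and does not cover the second model.

\vspace{.5cm}{\it Summary of results.}
We show that in dimension $d\geq2$ neither monotonicity nor strong disorder
is needed. Theorem~\ref{thm:weg} is a Wegner estimate, linear in the volume
and (for bounded densities) in the length of the interval, which holds at
all couplings outside a finite set of energies. Theorem~\ref{thm:frac}
locates this set: an energy can be exceptional only if it admits an
{\em isotropic vector}, which for scalar hopping means a chiral symmetry.
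Where there is no such vector, the resolvent has bounded moments of every
order $s<1$. Theorem~\ref{thm:min} is a Minami-type estimate for irreducible
models. Neither model in (\ref{eq:models}) has an exceptional energy. Thus,
for $d\geq2$ and compactly supported densities, Spencer's conjecture holds
with the exponent $1$ in place of $1/2$.

The main step is a lower bound on the gradient of an eigenvalue. Call a
solution of the eigenvalue equation flat if it makes all the
Feynman--Hellmann derivatives vanish. A solution in a large region has far
fewer degrees of freedom than there are random parameters. Hence a flat
solution for a typical potential must stay flat when the potential is
changed arbitrarily in some subregion. Two such changes, made at places
which do not influence each other, then produce orthogonal invariant
subspaces of a matrix algebra. In dimension two and higher there is room
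to produce more of these subspaces than can fit.

\vspace{.5cm}{\it Relation to earlier work.}
Kirsch, Metzger and M\"uller \cite{KMM} and Gebert and M\"uller \cite{GM}
proved Wegner estimates for Bogoliubov--de Gennes operators under sign
conditions which restore a form of monotonicity. For scalar potentials of
indefinite sign see Hislop and Klopp \cite{HK} and Veseli\'c \cite{V}.
Bourgain \cite{B} proved a volume-dependent estimate for Fr\"ohlich's model.
It is reported in \cite{ESS} that he also had an unpublished proof of
H\"older continuity for a class containing that model. The recent work on
Bernoulli potentials \cite{DS,LZ,LLZ}, and the announced proof of
localisation in the plane \cite{O}, concern scalar monotone models.

Several ingredients below are borrowed. Erd\H os and Hasler \cite{EH} derived
a Wegner estimate for random magnetic fields from a lower bound on the
gradient of the eigenvalues. Counting solutions by their boundary data goes
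back to Craig and Simon \cite{CS} and Delyon and Souillard \cite{DeS}. It
is combined with a layer-by-layer use of the randomness by Ding and Smart
\cite{DS}. Inequality (\ref{eq:cone}) is the cone property of \cite{LZ}. The
proof of Theorem~\ref{thm:min} uses the resampling argument of Combes,
Germinet and Klein \cite{CGK}. Splitting a cluster of eigenvalues by local
perturbations is also the strategy of Dietlein and Elgart \cite{DE}. Our
algebraic conditions play a r\^ole similar to that of Zariski density in
the theory of Goldsheid and Margulis \cite{GMa} for the strip.

\subsection{Notation and statement of results}

Let $d\geq2$, let $\F$ be $\R$ or $\mathbb{C}$, and let $Q\subset\R^m$ be a
closed cube. We write $|x|=\|x\|_\infty$ for $x\in\Z^d$, and $e$ runs over
the vectors $\pm e_1,\dots,\pm e_d$. {\em All linear spans are taken over
$\R$.} Let $v(x)$, $x\in\Z^d$, be independent random vectors with a common
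distribution $\mu$. We assume that, for some $0<\alpha\leq1$,
\begin{enumerate}
\item[{\bf \underline{A}}] the support of $\mu$ lies in the interior of $Q$,
and $\mu\leq C_{\bf A}\,\mu_1\otimes\dots\otimes\mu_m$, where the $\mu_i$
are probability measures with
$\mu_i[t-\epsilon,t+\epsilon]\leq C_{\bf A}\epsilon^\alpha$ for all
$t\in\R$, $\epsilon>0$.
\end{enumerate}
The case $\alpha=1$ is that of a bounded density. Expectation is denoted by
$\langle\cdot\rangle$.

\vspace{.3cm}\noindent{\it Potential}: $V(v)$ is a Hermitian $k\times k$
matrix over $\F$. Its entries are polynomials in $v$ divided by a real
polynomial which does not vanish on $Q$. We impose the covering condition
\begin{enumerate}
\item[{\bf \underline{B1}}] the span $\cD$ of the differences $V(v)-V(v')$
contains an invertible matrix $A$.
\end{enumerate}

\noindent{\it Hopping}: the $K(e)$ are $k\times k$ matrices over $\F$, and
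\begin{enumerate}
\item[{\bf \underline{B2}}] $K(e)$ is invertible and $K(-e)=K(e)^*$.
\end{enumerate}

For a coupling constant $g>0$, define $H$ on $\ell^2(\Z^d;\F^k)$ by
\begin{equation}\label{eq:H}
(H\psi)(x)=V(v(x))\psi(x)+g^{-1}\sum_eK(e)\psi(x+e)~.
\end{equation}
Let $H_\Lambda$ be the restriction of $H$ to a box $\Lambda$, and let
$G_\lambda$, $G^\Lambda_\lambda$ be the resolvents. The density of states
is the measure $\rho(I)=k^{-1}\langle\tr\one_I(H)(0,0)\rangle$. A box is
called {\em large} if all its sides are at least $L_0$. The constants
$L_0,C,c$ may depend on the model, including $g$ and $\mu$, and on the
compact set $J$ of energies under consideration, but not on $\Lambda$.

\begin{thm}\label{thm:weg}
There is a finite set $\cE\subset\R$, depending only on $V$ and $K$, with
the following property. For every $g>0$, every compact
$J\subset\R\setminus\cE$, every interval $I\subset J$ and every large box
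$\Lambda$,
\[ \langle\tr\one_I(H_\Lambda)\rangle\leq C\,|\Lambda|\,|I|^\alpha~. \]
\end{thm}

\begin{cor}\label{cor:ids}
For every $g>0$ the integrated density of states is locally
$\alpha$-H\"older on $\R\setminus\cE$. If $\alpha=1$, then $\rho$ is
absolutely continuous on $\R$, and its density is locally bounded
outside~$\cE$.
\end{cor}

To describe $\cE$, put $[u,w]=\operatorname{Re}u^*Aw$ and introduce the
{\em letters}
\[ T(v)=A^{-1}(V(v)-\lambda)\quad(v\in Q)~,\qquad T_e=A^{-1}K(e)~. \]
We give $T(v)$ the degree $0$ and $T_e$ the degree $e$. A {\em word} is a
product of letters, possibly empty, and its degree is the sum of their
degrees. Let $\cA_x=\cA_x(\lambda)$ be the span of the words of degree
$x\in\Z^d$. Thus $\cA_0$ is the matrix algebra generated by closed walks.

A vector $u\in\F^k$ is {\em isotropic} at $\lambda\in\R$ if $[u,Xu]=0$ for
all $X\in\cA_0$. The energy $\lambda$ is {\em anisotropic} if only $u=0$ is
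isotropic, and {\em irreducible} if $\cA_0$ consists of all $k\times k$
matrices over $\F$. Both conditions are open in $\lambda$, and neither
involves $g$ or $\mu$. The second implies the first (take $X=A^{-1}$).

\begin{thm}\label{thm:frac}
The set $\cE$ can be chosen to contain no anisotropic energy. Let $\alpha=1$,
$g>0$, and let $J$ be a compact set of anisotropic energies. Then
\[ \PP\big\{\|G^\Lambda_\lambda(x,y)\|>1/\epsilon\big\}\leq C\epsilon \]
for all $\epsilon>0$, $\lambda\in J$, large boxes $\Lambda$ and
$x,y\in\Lambda$. Consequently, for $0<s<1$,
\[ \sup_{\lambda\in J,\ \eta>0,\ x,y\in\Z^d}
   \langle\|G_{\lambda+i\eta}(x,y)\|^s\rangle<\infty~. \]
\end{thm}

\begin{thm}\label{thm:min}
Let $\alpha=1$, $g>0$, and let $J$ be a compact set of irreducible energies.
For every interval $I\subset J$ and every large box $\Lambda$,
\[ \PP\{\tr\one_I(H_\Lambda)\geq2\}\leq C\,|\Lambda|^7\,|I|^{1+3^{-k}/8}~. \]
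\end{thm}

\begin{cor}\label{cor:poi}
Let $\alpha=1$, and let $\lambda_0$ be an irreducible energy at which the
integrated density of states has a derivative $n_0>0$. Suppose that, for some
$0<s<1$,
\begin{equation}\label{eq:loc}
\langle\|G_z^\Lambda(x,y)\|^s\rangle\leq Ce^{-c|x-y|}
\end{equation}
for all boxes $\Lambda$ and all non-real $z$ near $\lambda_0$. Let
$\lambda_j$ be the eigenvalues of $H_\Lambda$, $\Lambda=[1,L]^d$. Then the
points $|\Lambda|(\lambda_j-\lambda_0)$ converge in law, as $L\to\infty$, to
a Poisson process of intensity $kn_0$.
\end{cor}

For $V(v)=vA+B$ and large $g$, hypothesis (\ref{eq:loc}) is provided by
\cite[Theorem~1.1 and its proof]{ESS}.

\subsection{Examples}

Below $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

\paragraph{Spencer's model.}
Here $\F=\R$, $K(e)=1$, $V=v\sigma_3+a\sigma_1$ with $a\neq0$, and
$A=\sigma_3$. The words $1$, $T(v)$ and $T_eT(v)T_{-e}$ show that $A\cA_0$
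contains $\sigma_3$ and $\pm a\sigma_1-\lambda$. An isotropic vector
therefore satisfies $u_1^2-u_2^2=u_1u_2=0$, so every energy is anisotropic.
If $\lambda\neq0$, then $\cA_0$ contains $\sigma_3$ and $\sigma_3\sigma_1$,
so $\lambda$ is irreducible.

\paragraph{Fr\"ohlich's model.}
Let $\F=\mathbb{C}$ and let $A_0$ be non-scalar. The law of $U^*A_0U$ does
not change if $SU(k)$ is replaced by $U(k)$. The rational map
$X\mapsto(1+iX)^2(1-iX)^{-2}$ is smooth on the space of Hermitian matrices,
and maps $\{\|X\|<1\}$ bijectively onto a subset of $U(k)$ of full measure.
Hence {\bf A} holds with $\alpha=1$. The space $\cD$ is non-zero and
invariant under conjugation, so it consists of all traceless Hermitian
matrices, and {\bf B1} holds. An isotropic $u$ satisfies $u^*Du=0$ for
$D=uu^*-|u|^2/k\in\cD$, whence $u=0$. Again every energy is anisotropic. If
$k\lambda\neq\tr A_0$, then $\cA_0$ contains $A^{-1}D$ for every Hermitian
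$D$, and $\lambda$ is irreducible.

\paragraph{Scalar hopping.}
Let $K(e)=1$ and let $u\neq0$ be isotropic at $\lambda$. By (\ref{eq:grad})
below, $A^{\pm1}$ and $V(v)-\lambda$ belong to $\cA_e$ for every $e$. Hence
$\operatorname{Re}u^*Xu=0$ whenever $X$ is a product of an odd number of
matrices $V(v)-\lambda$. The even and the odd products, applied to $u$, thus
span two orthogonal real subspaces, and every $V(v)-\lambda$ maps each of
them into the other. This is a chiral symmetry. In particular $2\lambda$ is
a sum of two (possibly equal) eigenvalues of $V(v)$ for every $v$, and all
but finitely many energies are anisotropic.

\paragraph{Exceptional energies occur.}
Following \cite{KMM}, take $K(e)=\sigma_3$ and $V=(v-b)\sigma_3+a\sigma_1$,
with $a>0$ and $v$ uniformly distributed. Then $H^2=(h-b)^2+a^2$ on each
component, where $h$ is the Anderson operator. Choose $b$ so that the
integrated density of states of $h$ has a positive derivative at $b$. Then
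$\rho\{a\leq|\lambda|\leq a+\epsilon\}\geq c\sqrt\epsilon$, so $\rho$ has no
bounded density. For $\F=\R$, non-zero isotropic vectors exist precisely at
$\lambda=\pm a$.

\paragraph{Limitations.}
We do not treat $d=1$, non-invertible hopping or unbounded distributions,
all of which are allowed in \cite{ESS} at strong disorder. Our constants,
unlike theirs, are not uniform as $g\to\infty$. The exponents in
Theorem~\ref{thm:min} are weaker than Minami's. No new regime of localisation
is established here.

\section{Proof of theorems}\label{s:thm}

A {\em coordinate} is one of the real variables $t=v_i(z)$ with
$z\in\Lambda$; we write $z(t)$ for its site. The traceless part of a
$2\times2$ matrix $M$ is denoted by $M^\circ$. The set $\cE$ is constructed
in Section~\ref{s:iso}, and the proof of the next proposition occupies
Sections~\ref{s:iso}--\ref{s:grad}.

\begin{prop}\label{prop:main}
Let $p\geq1$ and let $J\subset\R\setminus\cE$ be compact. There are
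functions $w_z\geq1$ of the configuration, $z\in\Z^d$, such that $w_z$ does
not depend on $v(z)$, and $\langle w_z^p\rangle\leq C$. Whenever all the
$w_z$ are finite, the following holds for every large box $\Lambda$ and every
$\lambda\in J$.
\begin{enumerate}[(a)]
\item If $H_\Lambda\psi=\lambda\psi$, then
$\|\psi\|^2\leq\sum_tw_{z(t)}\,|\psi^*(\partial_tH)\psi|$.
\item Let $J$ consist of anisotropic energies. If
$(H_\Lambda-\lambda-\theta\one_X)\psi=0$, where $\theta\in[-1,1]$ and $X$
has at most two sites, then for every $x\in\Lambda$
\[ |\psi(x)|^2\leq\sum_t4^{-|x-z(t)|}\,w_{z(t)}\,
   |\psi^*(\partial_tH)\psi|~. \]
\item Let $J$ consist of irreducible energies. If a pair
$\Psi=(\psi_1,\psi_2)$ satisfies $\max_x|\Psi(x)|=1$ and
$\max_x|((H_\Lambda-\lambda)\Psi)(x)|\leq\delta$, then
\[ 1\leq\max_{z\in\Lambda}w_z\cdot
   \Big(\delta+\max_t\big\|(\Psi^*(\partial_tH)\Psi)^\circ\big\|\Big)~. \]
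\end{enumerate}
The functions $w_z$, the size $L_0$ and the moment bound depend on $\mu$
only through $\alpha$ and $C_{\bf A}$. The moment bound also holds for
independent $v(x)$ with different laws satisfying {\bf A}.
\end{prop}

The sign of the derivatives is immaterial, because of the following lemma.
Let $\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of $H_\Lambda$,
and put
\[ \Xi_t(I)=\sum_j\one_I(\lambda_j)\,|\partial_t\lambda_j|~. \]

\begin{lemma}\label{lem:cross}
Fix all the coordinates except $t$. Then $\int\Xi_t(I)\,dt\leq C|I|$. For
almost every $t$, every unit eigenvector $\psi$ with eigenvalue $\lambda_j$
satisfies $\psi^*(\partial_tH)\psi=\partial_t\lambda_j$.
\end{lemma}

\begin{proof}
By Rellich's theorem the eigenvalues and eigenvectors can be labelled so as
to be analytic in $t$. Outside a finite set of values of $t$, branches which
meet are identical. At such $t$ the compression of $\partial_tH$ to an
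eigenspace is the scalar $\partial_t\lambda_j$. This is the second claim.

By a change of variables, $\int\Xi_t(I)\,dt$ is the integral over
$\lambda\in I$ of the number of pairs $(j,t)$ with $\lambda_j(t)=\lambda$.
This number is at most the number of zeros of
$t\mapsto\det(H_\Lambda-\lambda)$, counted with multiplicity. The
determinant vanishes identically for at most finitely many $\lambda$. Only
$k$ of its rows depend on $t$, so it is a rational function of bounded
degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weg}]
We may assume that $\epsilon=|I|$ is small and positive. Add to every
coordinate an independent variable, uniform on $[-\epsilon,\epsilon]$. The
new law satisfies {\bf A} with the same constants, and the new measures
$\mu_i$ have densities bounded by $C\epsilon^{\alpha-1}$. The new operator
$\tilde H$ satisfies $\|\tilde H-H\|\leq C\epsilon$. Hence
$\tr\one_I(H_\Lambda)\leq\tr\one_{\tilde I}(\tilde H_\Lambda)$, where
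$\tilde I$ is the $C\epsilon$-neighbourhood of $I$.

Apply Proposition~\ref{prop:main}(a), on a neighbourhood of $J$, to an
orthonormal eigenbasis of $\tilde H_\Lambda$. Almost surely,
\begin{equation}\label{eq:count}
\tr\one_{\tilde I}(\tilde H_\Lambda)\leq\sum_tw_{z(t)}\,\Xi_t(\tilde I)~.
\end{equation}
By Lemma~\ref{lem:cross}, the average of $\Xi_t(\tilde I)$ over $v(z(t))$ is
at most $C\epsilon^{\alpha-1}|\tilde I|\leq C\epsilon^\alpha$. The factor
$w_{z(t)}$ does not depend on $v(z(t))$ and has bounded mean, and there are
$m|\Lambda|$ coordinates.
\end{proof}

This proof does not require the $v(x)$ to have the same law. When $\alpha=1$
no smoothing is needed, and (\ref{eq:count}) holds for $H_\Lambda$ itself.
If in addition $J$ is anisotropic, part (b) with $X=\varnothing$ gives in
the same way
\begin{equation}\label{eq:local}
\langle\tr\one_I(H_\Lambda)(x,x)\rangle\leq C|I|~,\qquad x\in\Lambda~.
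\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:ids}]
Divide by $k|\Lambda|$ and let $\Lambda\uparrow\Z^d$. It remains to exclude
atoms, which we do as in \cite{DeS}. By {\bf B2}, a solution of
$H\psi=\lambda\psi$ is determined in a cube of side $L$ by its values at
$O(L^{d-1})$ sites. Hence $\one_\Lambda\one_{\{\lambda\}}(H)\one_\Lambda$
has rank $O(L^{d-1})$, and $\rho(\{\lambda\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
The first assertion is part of Lemma~\ref{lem:reg}. Let $\epsilon<1$ and
$X=\{x,y\}$. By Theorem~\ref{thm:weg}, $G=G^\Lambda_\lambda$ exists almost
surely. Write the non-zero eigenvalues of $\one_XG\one_X$ as $1/\theta_j$,
with orthonormal eigenvectors $f_j$. The vectors $\psi_j=\theta_jGf_j$
satisfy
\[ (H_\Lambda-\lambda-\theta_j\one_X)\psi_j=0~,\qquad\one_X\psi_j=f_j~. \]
Since $\partial_tG=-G(\partial_tH)G$, the argument of Lemma~\ref{lem:cross}
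gives $\partial_t\theta_j=\psi_j^*(\partial_tH)\psi_j$ almost surely.
Counting the zeros of $t\mapsto\det(H_\Lambda-\lambda-\theta\one_X)$, it also
gives
\[ \int\sum_j\one_{\{|\theta_j|<\epsilon\}}\,|\partial_t\theta_j|\,dt
   \leq C\epsilon~. \]
If $\|G(x,y)\|>1/\epsilon$, then $|\theta_j|<\epsilon$ for some $j$. By
Proposition~\ref{prop:main}(b), the probability of this is at most
\[ \Big\langle\sum_j\one_{\{|\theta_j|<\epsilon\}}\|\one_X\psi_j\|^2\Big\rangle
 \leq C\epsilon\sum_{x'\in X}\sum_t4^{-|x'-z(t)|}\langle w_{z(t)}\rangle
 \leq C\epsilon~. \]

Now let $h(z)$ be an entry of $G^\Lambda_z(x,y)$. It is a rational function
with real poles, so $|h|^s$ is dominated in the upper half-plane by the
Poisson integral of its boundary values. These have bounded mean on a
neighbourhood of $J$, by what we have just proved. Their integral over any
unit interval is bounded deterministically, by the weak $L^1$ inequality
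for Borel transforms. Hence $\langle|h(\lambda+i\eta)|^s\rangle\leq C$ for
$\lambda\in J$, and we let $\Lambda\uparrow\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $\lambda$ be the centre of $I$, and put
\[ \epsilon=|I|~,\quad\gamma=3^{-k}/4~,\quad\bar w=\epsilon^{-\gamma/8}~,
   \quad\delta_i=\epsilon^{1-3^i\gamma}\quad(0\leq i\leq k)~. \]
We may assume that $\epsilon$ is small and that
$|\Lambda|\leq\epsilon^{-1/6}$, since otherwise the claim is trivial. We
use Proposition~\ref{prop:main} on a neighbourhood of $J$, with
$p=16/\gamma$. Outside an event of probability $C|\Lambda|\epsilon^2$ we
have $\max_\Lambda w_z\leq\bar w$, which we assume from now on.

\vspace{2mm}\noindent{\bf Many eigenvalues.}
Let $N$ be the number of eigenvalues in
$I'=[\lambda-\delta_k,\lambda+\delta_k]$, and let $N_z$ be the same number
after $v(z)$ is replaced by an independent copy. If $N>k$, then $N_z\geq1$
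for all $z$, and (\ref{eq:count}) gives
$1\leq\bar w\sum_tN_{z(t)}\,\Xi_t(I')$. Averaging first over $v(z(t))$, we
see that this has probability at most
$C\bar w|\Lambda|^2\delta_k^2\leq C|\Lambda|^2\epsilon^{1+\gamma/2}$.

If $N\leq k$ and two eigenvalues lie in $I$, then for some $0\leq i<k$
\begin{equation}\label{eq:gap}
\text{no eigenvalue satisfies }\ \delta_i<|\lambda_j-\lambda|\leq\delta_{i+1}~.
\end{equation}

\vspace{2mm}\noindent{\bf Two independent directions.}
Let $\Psi$ be an orthonormal pair of eigenvectors with eigenvalues in $I$,
and let $M_t=\Psi^*(\partial_tH)\Psi$. For a $2\times2$ matrix $Z$ over
$\F$ with $\|Z\|=1$, we have $\max_x|(\Psi Z)(x)|\geq|\Lambda|^{-1/2}$.
Apply Proposition~\ref{prop:main}(c) to a multiple of $\Psi Z$. The error
$\delta\leq C\epsilon|\Lambda|^{1/2}$ is less than $1/(2\bar w)$, so
\[ \max_t\|(Z^*M_tZ)^\circ\|\geq\kappa:=(2\bar w|\Lambda|)^{-1}~. \]
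Let $t_1$ maximise $\|M_t\|$; taking $Z=1$ gives $\|M_{t_1}\|\geq\kappa$.
Next choose $Z$ so that $Z^*M_{t_1}Z$ is scalar. If $M_{t_1}$ is definite,
a multiple of $|M_{t_1}|^{-1/2}$ will do; otherwise take the projection
onto a null vector of its quadratic form. There is then $t_2\neq t_1$ with
$\|(Z^*M_{t_2}Z)^\circ\|\geq\kappa$. The norm of $s_1M_{t_1}+s_2M_{t_2}$ is
at least $\kappa|s_2|$, and also at least $\kappa(|s_1|-|s_2|)$. Therefore
\begin{equation}\label{eq:rank2}
\|s_1M_{t_1}+s_2M_{t_2}\|\geq c\kappa|s|~,\qquad s\in\R^2~.
\end{equation}

\vspace{2mm}\noindent{\bf Integration.}
Fix $i,t_1,t_2$. Let $\Omega$ be the event that (\ref{eq:gap}) holds and
that (\ref{eq:rank2}) holds for some pair $\Psi$ as above. Freeze the other
coordinates, and let $H^0,H^1$ correspond to two points of $\Omega$ which
differ by $s\in\R^2$. By (\ref{eq:rank2}) for $H^0$, there is a unit vector
$\phi$ with
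\[ |\phi^*(H^1-\lambda)\phi|\geq c\kappa|s|-\epsilon-C|s|^2~,\qquad
   \|(H^1-\lambda)\phi\|\leq\epsilon+C|s|~. \]
By (\ref{eq:gap}) for $H^1$, we have
$|H^1-\lambda|\leq\delta_i+(H^1-\lambda)^2/\delta_{i+1}$. Hence
$\kappa|s|\leq C\delta_i+C|s|^2/\delta_{i+1}$. In particular,
$|s|\leq c'\kappa\delta_{i+1}$ implies $|s|\leq C\delta_i/\kappa$.

Divide the range of $(t_1,t_2)$ into equal squares of diameter between
$c'\kappa\delta_{i+1}/2$ and $c'\kappa\delta_{i+1}$. The event $\Omega$
occupies at most a fraction $C\kappa^{-4}(\delta_i/\delta_{i+1})^2$ of each
square. If it meets a square, then throughout that square there is an
eigenvalue within $C\delta_{i+1}$ of $\lambda$. Apply Theorem~\ref{thm:weg}
with $v(z(t_1))$ and $v(z(t_2))$ uniformly distributed on $Q$ (enlarging
$Q$ slightly, so that {\bf A} holds). Since $\mu$ has a bounded density,
\[ \PP(\Omega)\leq C\kappa^{-4}|\Lambda|\,\delta_i^2/\delta_{i+1}
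   \leq C|\Lambda|^5\epsilon^{1+\gamma/2}~. \]
Summation over $i,t_1,t_2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poi}]
We follow Minami \cite{M}. Divide $\Lambda$ into boxes $\Lambda_q$ with sides
between $\log^2L$ and $3\log^2L$. Let $\xi$ and $\xi_q$ be the eigenvalue
processes of $H_\Lambda$ and $H_{\Lambda_q}$, all centred at $\lambda_0$ and
rescaled by $|\Lambda|$. Put $z=\lambda_0+\zeta/|\Lambda|$, where
$\operatorname{Im}\zeta>0$, and $f_\zeta(t)=\operatorname{Im}(t-\zeta)^{-1}$.

Suppose $x\in\Lambda_q$ is at distance at least $\log^{3/2}L$ from the
boundary of $\Lambda_q$. The resolvent identity, (\ref{eq:loc}) and the
bound $\|G_z\|\leq1/\operatorname{Im}z$ show that $G_z^{\Lambda_q}(x,x)$
differs from $G_z^\Lambda(x,x)$ and from $G_z(x,x)$ by $o(1)$ in mean. The
other sites form a vanishing fraction of $\Lambda$, and there the imaginary
parts have bounded mean by (\ref{eq:local}). Hence, for $f=f_\zeta$,
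\[ \Big\langle\Big|\xi(f)-\sum_q\xi_q(f)\Big|\Big\rangle\to0~,\qquad
   \sum_q\langle\xi_q(f)\rangle\to kn_0\int f~. \]
Both relations extend to continuous $f$ of compact support, since these are
limits of linear combinations of the $f_\zeta$ in the norm
$\sup(1+t^2)|f(t)|$.

The $\xi_q$ are independent. For a bounded interval $I$,
Theorem~\ref{thm:weg} gives $\max_q\PP\{\xi_q(I)\geq1\}\to0$, and
Theorem~\ref{thm:min} gives
\[ \sum_q\langle\xi_q(I)\,\one_{\{\xi_q(I)\geq2\}}\rangle
   \leq C(\log L)^{C}\,|\Lambda|^{-3^{-k}/8}\to0~. \]
The Poisson limit theorem now applies to $\sum_q\xi_q$.
\end{proof}

\section{Removal of isotropic vectors}\label{s:iso}

From now on we absorb $g^{-1}$ into $K$, which does not change the spaces
$\cA_x$. We regard $\F^k$ as a real Euclidean space, so that Hermitian
matrices become real symmetric ones.

The adjoints of $T(v)$ and $T_e$ with respect to the non-degenerate form
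$[\cdot,\cdot]$ are $T(v)^\dagger=T(v)$ and $T_e^\dagger=T_{-e}$. Each
$\cA_x$ contains an invertible matrix, and $\cA_x\cA_y\subset\cA_{x+y}$.
Hence all the $\cA_x$ have the same dimension, and
\begin{equation}\label{eq:grad}
\cA_x^\dagger=\cA_{-x}~,\qquad Z\cA_y=\cA_yZ=\cA_{x+y}~,\qquad
Z^{-1}\in\cA_{-x}
\end{equation}
for every invertible $Z\in\cA_x$.

Isotropic vectors may exist on a whole interval of energies. We show that in
this case they can be discarded. Let $W(\lambda)$ be the span of the
isotropic vectors, let $U(\lambda)$ be its orthogonal complement with respect
to $[\cdot,\cdot]$, and let $W_0=W\cap U$. A letter $T$ maps isotropic
vectors to isotropic vectors, because $[Tu,XTu]=[u,T^\dagger XTu]$. Thus
$W$, $U$ and $W_0$ are invariant under all letters.

\begin{lemma}\label{lem:reg}
There is a finite set $\cE$, containing no anisotropic energy, such that near
every point of $\R\setminus\cE$ the following can be chosen as semialgebraic
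$C^1$ functions of $\lambda$: finitely many isotropic vectors $u_i$ which
span $W$; the Euclidean projection $P$ onto $W_0$; and a matrix $Y$ whose
columns form an orthonormal basis of the Euclidean complement of $W_0$
in~$U$.
\end{lemma}

\begin{proof}
Words are polynomials in $\lambda$. By Hilbert's basis theorem, the pairs
$(\lambda,u)$ with $u$ isotropic at $\lambda$ form a real algebraic set. By
the Tarski--Seidenberg theorem and semialgebraic choice, the objects in
question can be chosen semialgebraically in $\lambda$. A semialgebraic
function of one variable is $C^1$ outside a finite set; see \cite{vdD} for
these facts. Near an anisotropic energy we take $u_i=0$, $P=0$, $Y=1$.
\end{proof}

It suffices to prove Proposition~\ref{prop:main} when $J$ is a compact
interval inside one such neighbourhood: in general, cover $J$ by finitely
many of these and add the weights.

\begin{lemma}\label{lem:red}
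If $\lambda\in J$ and $H_\Lambda\psi=\lambda\psi$, then
$\psi(x)\in U(\lambda)$ for all $x$, and $\|\psi\|\leq C\|Y^{\mathsf T}\psi\|$.
\end{lemma}

\begin{proof}
Fix $x$ and $i$. Let $\lambda'$ be close to $\lambda$ and not an eigenvalue
of $H_\Lambda$, and put $u=u_i(\lambda')$, $f(\lambda')=Au\,\delta_x$. The
invertible operator $A^{-1}(H_\Lambda-\lambda')$ preserves the
finite-dimensional space
\[ \{\phi\ :\ \phi(y)\in\cA_{x-y}(\lambda')\,u\ \text{ for all }y\in\Lambda\}~, \]
which contains $u\,\delta_x$. So $\phi=(H_\Lambda-\lambda')^{-1}f(\lambda')$
lies in this space, and
\[ f(\lambda')^{\mathsf T}(H_\Lambda-\lambda')^{-1}f(\lambda')=[u,\phi(x)]=0~. \]
Multiply by $\lambda-\lambda'$ and let $\lambda'\to\lambda$. We obtain
$\one_{\{\lambda\}}(H_\Lambda)f(\lambda)=0$, and in particular
$[u_i(\lambda),\psi(x)]=0$. Hence $\psi(x)\in U$.

The subspace $W_0$ is invariant and the form vanishes on it. Therefore
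$P(H_\Lambda-\lambda)P=0$ identically in $\lambda$. Differentiation gives
$P=\dot P(H_\Lambda-\lambda)P+P(H_\Lambda-\lambda)\dot P$, so
\[ \|P\psi\|^2=-2(\dot P\psi)^{\mathsf T}(H_\Lambda-\lambda)(1-P)\psi
   \leq C\|\psi\|\,\|(1-P)\psi\|~. \]
Since $\|(1-P)\psi\|=\|Y^{\mathsf T}\psi\|$, the second claim follows.
\end{proof}

We now set up two systems of equations, to be treated in parallel. Each
consists of real $n\times n$ matrices ${\bf V}(v)$, ${\bf K}(e)$, ${\bf A}$
depending on $\lambda$, and of a finite set $\cT$ of symmetric matrices
commuting with them. Each has its own letters ${\bf A}^{-1}{\bf V}(v)$ and
${\bf A}^{-1}{\bf K}(e)$, spaces $\cA_x$, and form
$[u,w]=u^{\mathsf T}{\bf A}w$. Both satisfy {\bf B1}, {\bf B2},
(\ref{eq:grad}), and, for $\lambda$ near $J$, the condition
\begin{enumerate}
\item[{\bf \underline{C}}] there are no non-zero $\cA_0$-invariant subspaces
$E_0,\dots,E_n\subset\R^n$ such that $[E_i,\tau E_j]=0$ for all $i\neq j$
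and all $\tau\in\cT$.
\end{enumerate}

\paragraph{The reduced system.}
Put ${\bf V}=Y^{\mathsf T}(V-\lambda)Y$, ${\bf K}=Y^{\mathsf T}KY$,
${\bf A}=Y^{\mathsf T}AY$ and $\cT=\{1\}$. Its form and its letters are
those induced on the quotient $U/W_0$. The induced form is non-degenerate,
the induced $T_e$ are invertible, and the quotient has no non-zero isotropic
vector. If $E$ is $\cA_0$-invariant, then every vector of $E$ orthogonal to
$E$ is isotropic, so the form is non-degenerate on $E$. Pairwise orthogonal
subspaces of this kind are linearly independent, and {\bf C} follows.

For $\psi$ as in Lemma~\ref{lem:red} and $\phi=Y^{\mathsf T}\psi$, we have
$\psi(x)-Y\phi(x)\in W_0$. Since $[U,W_0]=0$ and
$A^{-1}\partial_iV\in\cA_0$, it follows that
\begin{equation}\label{eq:L}
({\bf L}\phi)(x):={\bf V}(v(x))\phi(x)+\sum_e{\bf K}(e)\phi(x+e)=0~,
\qquad x\in\Lambda~,
\end{equation}
where $\phi=0$ outside $\Lambda$, and that
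\begin{equation}\label{eq:same}
\phi(x)^{\mathsf T}(\partial_i{\bf V})\phi(x)
   =\psi(x)^{\mathsf T}(\partial_iV)\psi(x)~.
\end{equation}
If $n=0$ there are no eigenvalues in $J$, so we assume $n\geq1$.

\paragraph{The doubled system.}
If $J$ is irreducible, let $V-\lambda$, $K$ and $A$ act on the first factor
of $\F^k\otimes\F^2$. Let $\cT$ consist of the matrices $1\otimes\sigma$,
where $\sigma$ runs over the Pauli matrices with entries in $\F$. The
invariant subspaces have the form $\F^k\otimes L$, with $L\subset\F^2$ a
subspace over $\F$. If two of them are orthogonal in the sense of {\bf C},
then $l^*\sigma l'=0$ for all $l\in L$, $l'\in L'$ and all these $\sigma$.
For $l'\neq0$ the vectors $\sigma l'$ generate $\F^2$ over $\F$, so
$L=0$. Thus {\bf C} holds.

\section{Flat solutions}\label{s:flat}

Consider either of the two systems. Put
\begin{equation}\label{eq:q}
q_x(\phi)=\sum_{i=1}^m\sum_{\tau\in\cT}
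  \big|\phi(x)^{\mathsf T}\,\tau\,(\partial_i{\bf V})(v(x))\,\phi(x)\big|~,
\end{equation}
and call $\phi$ {\em flat} at $x$ if $q_x(\phi)=0$.

\begin{prop}\label{prop:flat}
There is a cube $B=[-b,b]^d\subset\Z^d$ such that Lebesgue almost every
$v\in Q^B$ has the following property. If $\lambda\in J$ and
$\phi:B\to\R^n$ is flat on $B$ and satisfies ${\bf L}\phi=0$ in the interior
of $B$, then $\phi(0)=0$.
\end{prop}

We treat the first coordinate as time. With $S=-T_{e_1}^{-1}\in\cA_{-e_1}$,
the equation $({\bf L}\phi)(x)=0$ reads
\begin{equation}\label{eq:rec}
\phi(x+e_1)=S\Big\{T(v(x))\phi(x)+\sum_{e\neq e_1}T_e\phi(x+e)\Big\}~.
\end{equation}
Data on two consecutive hyperplanes $\{x_1=\mathrm{const}\}$ therefore extend
uniquely to a {\em forward solution} in the half-space above them. Define a
partial order by
\[ z\prec x\quad\Longleftrightarrow\quad x_1-z_1>\sum_{j\geq2}|x_j-z_j|~. \]
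For fixed data, $\phi(x)$ is a rational function of the $v(z)$ with
$z\prec x$, and depends on no others.

Fix $v_0\in Q$ and put $T_0=T(v_0)$. Define the retarded kernel $R$ by
$R(s)=0$ for $s_1\leq0$ and
\[ R(s+e_1)=S\Big\{T_0R(s)+\sum_{e\neq e_1}T_eR(s+e)+\one_{\{s=0\}}\Big\}~. \]
Then $R(s)\in\cA_{-s}$, and $R(s)=0$ unless $s\succ0$. For $e\perp e_1$ and
$N\geq0$ the recursion gives
\begin{equation}\label{eq:R}
\begin{split}
&R((N+1)e_1-Ne)=(ST_e)^NS~,\qquad R(2e_1)=ST_0S~,\\
&R(3e_1)=ST_0ST_0S+\sum_{e\perp e_1}ST_eST_{-e}S+ST_{-e_1}S~.
\end{split}
\end{equation}

Let $\phi^0$ be a forward solution, let $x$ be a site, and let $D$ be a
finite set of sites above the initial hyperplanes. Suppose that the
configuration equals $v_0$ on $D$ and at all $z'$ with $z\prec z'\prec x$
for some $z\in D$. Change the configuration on $D$, keeping the data, and
put $\delta_z=T(v(z))-T_0$. Iteration of Duhamel's formula yields
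\begin{equation}\label{eq:chain}
\phi(x)-\phi^0(x)=\sum_{\substack{z^0\prec\dots\prec z^r\prec x\\
 r\geq0,\ z^i\in D}}
 R(x-z^r)\,\delta_{z^r}\cdots R(z^1-z^0)\,\delta_{z^0}\,\phi^0(z^0)~.
\end{equation}
Each summand is a mixed difference of the left-hand side, and is multilinear
in the $\delta_z$. The possible values of $\delta_z$ span a space $\cD'$
which contains $1$, by {\bf B1}. Hence {\em the span of the values of
(\ref{eq:chain}), as $v|_D$ varies, contains every summand with arbitrary
$\delta_z\in\cD'$.}

For $s\succ0$, let $\cB_s$ be the span of the products
$R(s^r)\delta_r\cdots R(s^0)\delta_0$ with $s^i\succ0$, $\sum s^i=s$ and
$\delta_i\in\cD'$. Then $\cB_s\cB_{s'}\subset\cB_{s+s'}$. By (\ref{eq:R}),
$\cB_s$ contains an invertible matrix whenever $s$ lies in the semigroup
\[ \Sigma=\Big\{s\neq0\ :\ s_1\geq2\sum_{j\geq2}|s_j|\Big\}~, \]
which is generated by $e_1$ and the vectors $2e_1-e$, $e\perp e_1$. The next
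lemma says that these products recover all the words.

\begin{lemma}\label{lem:gen}
For $p=8n^2$ we have $\cB_{pe_1}\supset\cA_{-pe_1}$.
\end{lemma}

\begin{proof}
The numbers $\dim\cB_{je_1}$ are non-decreasing and lie between $1$ and
$n^2$. Choose $1\leq j\leq p$ with $\dim\cB_{je_1}=\dim\cB_{(j+8)e_1}$. Put
$\cB=\cB_{je_1}$, and let $\cM$ be the algebra $\{X:X\cB\subset\cB\}$.

Let $s\in\Sigma$, $s_1\leq4$, and let $Z\in\cB_s$ be invertible. Since
$8e_1-s\in\Sigma$, we have $\dim\cB_{je_1+s}=\dim\cB$. Thus
$\cB_{je_1+s}=Z\cB=\cB Z$, and consequently
\begin{equation}\label{eq:norm}
Z^{-1}\cM Z=\cM~,\qquad Z^{-1}\cB_s\subset\cM~.
\end{equation}
Taking $Z=S$ and $Z=S^2$, we get $\cD'\subset\cM$ and $T_0\in\cM$. Hence
$T(v)\in\cM$ for all $v$.

Consider the group generated by $S$ and the matrices $Z_e=ST_eS$,
$e\perp e_1$. It normalises $\cM$, so its intersection with $\cM$ is a
normal subgroup. If $Z,Z'$ are two generators, then $ZZ'$ and $Z'Z$ lie in
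the same $\cB_s$ with $s_1\leq4$; so do $Z_eZ_{-e}$ and $S^4$. By
(\ref{eq:norm}), the quotient group is abelian, and $T_eT_{-e}=1$ in it.
Give the elements of $\cM$ the degree zero. It follows that $\cM$ contains
every product of degree zero formed from $S^{\pm1}$, the $T_e$ with
$e\perp e_1$, and elements of $\cM$.

Finally, $S^{-3}R(3e_1)\in\cM$. By the previous paragraph, all the terms of
this matrix coming from (\ref{eq:R}), except perhaps the last, lie in $\cM$.
Hence so does the last, and $T_{-e_1}\in S\cM$. All the letters are now
accounted for, so $\cA_0\subset\cM$. Since $S^j\in\cB$, we conclude that
$\cB_{pe_1}\supset\cB S^{p-j}\supset\cA_0S^p=\cA_{-pe_1}$.
\end{proof}

Let $p=8n^2$, $\ell=12np$ and $D(y)=\{z\succeq y:\ z_1\leq y_1+\ell\}$. The
following lemma is the only place where $d\geq2$ is used.

\begin{lemma}\label{lem:two}
Fix $\lambda$, the data of a forward solution $\phi$, a site $y$ above the
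initial hyperplanes, and the configuration outside $D(y)$. If $\phi$ is flat
on $D(y)$ for every configuration on $D(y)$, then $\phi(y)=0$.
\end{lemma}

\begin{proof}
Take $y=0$ and suppose that $\phi(0)\neq0$. As $\phi(x)$ does not depend on
$v(x)$, flatness and {\bf B1} give
\begin{equation}\label{eq:null}
[\phi(x),\tau\phi(x)]=0~,\qquad x\in D(0),\ \tau\in\cT~,
\end{equation}
for every configuration on $D(0)$.

Consider the sites $y^i=8np\,e_1+4ip\,e_2\in\Sigma$, $0\leq i\leq n$. By
(\ref{eq:chain}), the values of $\phi(y^i)$ span a space containing
$\cB_{y^i}\phi(0)\neq0$. So each $\phi(y^i)$ is a non-zero rational function
of the configuration on $D(0)\cap\{z_1<8np\}$. Fix this part of the
configuration so that all the $\phi(y^i)$ are non-zero. Put $v=v_0$ on the
rest of $D(0)$, and call the resulting solution $\phi^0$.

Let $z^i=y^i+pe_1$ and $D_i=\{z:y^i\preceq z\preceq z^i\}$. Fix $i<j$. A site
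of $D_i$ and a site of $D_j$ differ by at most $p$ in the first coordinate
and by at least $2p$ in the second, so they are incomparable. With
$N=2(j-i)p$, put
\[ x=z^i+(N+1)e_1+Ne_2=z^j+(N+1)e_1-Ne_2\ \in D(0)~. \]
Now vary the configuration on $D_i\cup D_j$. No chain in (\ref{eq:chain})
meets both sets. Therefore
\[ \phi(x)=\phi^0(x)+F_i(v|_{D_i})+F_j(v|_{D_j})~, \]
where $F_i$ and $F_j$ vanish at $v\equiv v_0$. Taking the mixed difference
of (\ref{eq:null}), we obtain $[F_i,\tau F_j]=0$ for all values of the two
independent arguments.

The matrix $R(x-z^i)$ is invertible, by (\ref{eq:R}). By (\ref{eq:chain}),
Lemma~\ref{lem:gen} and (\ref{eq:grad}), the span of the values of $F_i$
contains
\[ R(x-z^i)\,\cB_{pe_1}\,\phi(y^i)\supset\cA_{y^i-x}\,\phi(y^i)~, \]
and likewise for $j$. Using (\ref{eq:grad}) once more, we get
$[\phi(y^i),\tau\cA_{y^j-y^i}\phi(y^j)]=0$. The subspaces
$E_i=\cA_{y^i}\phi(y^i)$ are therefore non-zero, $\cA_0$-invariant, and
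satisfy $[E_i,\tau E_j]=0$ for $i\neq j$. This contradicts {\bf C}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Consider the pyramids
\[ \Pi_L=\Big\{x\ :\ x_1\geq-L,\ \ x_1+\sum_{j\geq2}|x_j|\leq L\Big\}~, \]
and call the two lowest layers of $\Pi_L$ its base. By (\ref{eq:rec}), a
solution is determined on $\Pi_L$ by $\lambda$, by $v|_{\Pi_L}$ and by its
values on the base. If $y\in\Pi_{L-2\ell}$, then $D(y)$ lies in $\Pi_L$,
above the base.

\vspace{2mm}\noindent{\bf Counting parameters.}
Fix $L\geq2\ell$, a subset $X$ of the base, and $\nu=n|X|+2$ sites
$y^1,\dots,y^\nu\in\Pi_{L-2\ell}$ at mutual distances greater than $3\ell$,
ordered by increasing first coordinate. Let $\phi$ be the forward solution
with data $\xi\in(\R^n)^X$ on $X$, and zero elsewhere. Call
$(\xi,\lambda,v)$ bad if $\phi$ is flat on $\Pi_L$ and $\phi(y^i)\neq0$ for
all $i$. We claim that the bad triples project onto a null set of
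configurations $v$.

Take a bad triple. By Lemma~\ref{lem:two}, for each $i$ there is
$x^i\in D(y^i)$ such that one of the quadratic expressions in
(\ref{eq:q}) at $x^i$ is not identically zero as a function of
$v|_{D(y^i)}$. This function is analytic and vanishes at our triple. Hence it
has a partial derivative $f_i$ in these variables, possibly of order zero,
such that at our triple
\[ f_i=0~,\qquad\partial f_i/\partial t_i\neq0 \]
for some coordinate $t_i$ of $v|_{D(y^i)}$.

For $j>i$, the function $f_i$ does not depend on $t_j$. Indeed, if
$z\in D(y^j)$ and $z\preceq x^i$, then $x^i_1-z_1\leq\ell$, so
$|x^i-z|\leq\ell$ and $|y^i-y^j|\leq3\ell$. Thus the matrix
$(\partial f_i/\partial t_j)$ is triangular and invertible. Our triple
therefore lies on a $C^1$ submanifold of codimension $\nu$, namely the
regular part of $\{f_1=\dots=f_\nu=0\}$. There are only $\nu-1$ parameters
$(\xi,\lambda)$, so this manifold projects onto a null set. The possible
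choices of $f_1,\dots,f_\nu$ are countable, and the claim follows.

\vspace{2mm}\noindent{\bf Growth of the support.}
Let $B$ contain $\Pi_{L_1}$, with $L_1$ to be chosen, and discard the null
sets just found for all $L\leq L_1$, all $X$ and all $y^i$. Suppose that
$\phi$ is a flat solution with $\phi(0)\neq0$. Let $\sigma(L)$ be the number
of sites of $\Pi_L$ at which $\phi\neq0$, and let $X$ be the set of such
sites in the base. Then $X$ is non-empty and disjoint from $\Pi_{L-2\ell}$.
The support of $\phi$ in $\Pi_{L-2\ell}$ contains at most $n|X|+1$ sites at
mutual distances greater than $3\ell$. Hence
\[ \sigma(L-2\ell)\leq(6\ell+1)^d(n|X|+1)
   \leq C_1\big(\sigma(L)-\sigma(L-2\ell)\big)~, \]
where $C_1$ depends only on $n$ and $d$. Since $\sigma(0)=1$, we get
$\sigma(2\ell j)\geq(1+1/C_1)^j$ whenever $2\ell j\leq L_1$. For large $L_1$
this contradicts $\sigma(L)\leq(4L+1)^d$.
\end{proof}

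\section{Estimates on the gradient}\label{s:grad}

It remains to make Proposition~\ref{prop:flat} quantitative. We use the
{\L}ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}: if $f,h$ are continuous
semialgebraic functions on a compact semialgebraic set, and $h$ vanishes
wherever $f$ does, then $|h|^N\leq C|f|$ for some $N$ and $C$.

The configurations excluded in Proposition~\ref{prop:flat} form a
semialgebraic null set. They therefore lie in the zero set of a non-zero
polynomial $\Delta$, which we normalise so that $|\Delta|\leq1$ on $Q^B$.
Hence
\begin{equation}\label{eq:loj}
\big(|\Delta(v)|\,|\phi(0)|\big)^N\leq
C\Big(\sum_{x\in B}q_x(\phi)+\max_{x\in\operatorname{int}B}|({\bf L}\phi)(x)|\Big)
\end{equation}
for all $v\in Q^B$, $\lambda\in J$ and $\phi:B\to\R^n$ with
$\max_B|\phi|\leq1$.

Assumption {\bf A} implies that, for some $\beta>0$,
\begin{equation}\label{eq:small}
\PP\{|\Delta|<\epsilon\}\leq C\epsilon^\beta~.
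\end{equation}
Indeed, it suffices to consider the product of the measures $\mu_i$. Suppose
$\Delta$ has degree $j\geq1$ in some variable. If $|\Delta|<\epsilon$, then
either the leading coefficient is less than $\sqrt\epsilon$ in modulus, or
this variable is within $\epsilon^{1/(2j)}$ of one of the $j$ roots. Now use
induction on the number of variables.

The exponent $\beta/N$ may be far too small for $|\Delta|^{-N}$ to be
integrable. We improve it by applying (\ref{eq:loj}) in the best of many
disjoint cubes. For a translate $B'$ of $B$, write
$\Delta_{B'}=\Delta(v|_{B'})$. Call $y$ a {\em peak} of $\phi$ if
$|\phi(x)|\leq2^{|x-y|}|\phi(y)|$ for all $x$.

\begin{lemma}\label{lem:peak}
For every $p\geq1$ there are $r$, $L_0$ and functions $w_z\geq1$, not
depending on $v(z)$, with $\langle w_z^p\rangle\leq C$, such that the
following holds when all $w_z$ are finite. Let $\lambda\in J$, let $\phi$ be
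supported in a large box $\Lambda$, and let $y$ be a peak with $|\phi(y)|=1$.
Suppose that $|({\bf L}-\theta\one_X)\phi|\leq\delta$ on $\Lambda$, where
$|\theta|\leq1$ and $|X|\leq2$. Then
\[ 1\leq\sum_{z\in\Lambda,\ |z-y|\leq r}w_z\,\big(q_z(\phi)+\delta\big)~. \]
\end{lemma}

\begin{proof}
Fix an integer $\nu>Np/\beta$. With large constants $r$ and $C_2$, to be
specified below, put
\[ w_z=C_2\,\max\ \min_{1\leq i\leq\nu}|\Delta_{B_i}|^{-N}~. \]
The maximum is over all families of $\nu$ disjoint translates $B_i$ of $B$
which lie within distance $2r$ of $z$ and do not contain $z$. By independence
and (\ref{eq:small}), $\PP\{w_z>t\}\leq Ct^{-\nu\beta/N}$. This gives the
moment bound.

If $x+e\in\Lambda$, the equation at $x+e$ and the invertibility of
${\bf K}(-e)$ give
\begin{equation}\label{eq:cone}
|\phi(x)|\leq C_0\big(|\phi(x')|+\delta\big)
\end{equation}
for some $x'\in\{x+e\}\cup\{x+e+e':e'\neq-e\}$, with $C_0\geq1$. Call the
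passage from $x$ to $x'$ a step in the direction $e$. It advances by $1$ or
$2$ in that direction, and changes every other coordinate by at most~$1$.

Let $N_j=2^j(\nu+3)(2b+1)$ and $N_*=N_0+\dots+N_d$. If
$\delta>(2C_0)^{-N_*}$, the claim holds as soon as $C_2\geq(2C_0)^{N_*}$.
Otherwise each of the first $N_*$ steps from $y$ divides our lower bound on
$|\phi|$ by at most $2C_0$; in particular these steps stay in $\Lambda$.

Starting at $y$, for $j=d,d-1,\dots,1$ in turn, make $N_j$ steps in the
direction $\pm e_j$ pointing away from the nearer of the two corresponding
faces of $\Lambda$. Then make $N_0$ further steps in the last direction.
Since $N_j-\sum_{i<j}N_i=N_0>b$, these last steps take place at distance
greater than $b$ from the boundary, provided that $L_0$ is large. Keeping
every $(2b+1)$-th of them, we obtain $\nu+3$ disjoint translates of $B$
inside $\Lambda$. They lie within a fixed distance $r$ of $y$, and
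$|\phi|\geq(2C_0)^{-N_*}$ at their centres. As $y$ is a peak,
$|\phi|\leq2^r$ on all of them.

Select $\nu+1$ of these cubes which do not meet $X$, and let $B'$ be the one
among them with the largest $|\Delta_{B'}|$. For $z\in B'$, the other $\nu$
cubes are admissible in the definition of $w_z$, so
$w_z\geq C_2|\Delta_{B'}|^{-N}$. Inequality (\ref{eq:loj}), applied to
$2^{-r}\phi$ on $B'$, gives
\[ 1\leq C\,|\Delta_{B'}|^{-N}\sum_{z\in B'}\big(q_z(\phi)+\delta\big)~. \]
The claim follows if $C_2\geq C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\phi\neq0$ be supported in $\Lambda$ and solve
$({\bf L}-\theta\one_X)\phi=0$ there, for the reduced system. Given $x$, let
$y$ maximise $2^{-|x-y|}|\phi(y)|$. By the triangle inequality $y$ is a peak,
and $|\phi(x)|\leq2^{-|x-y|}|\phi(y)|$. Lemma~\ref{lem:peak} with $\delta=0$
yields
\begin{equation}\label{eq:final}
|\phi(x)|^2\leq4^r\sum_{z\in\Lambda}4^{-|x-z|}\,w_z\,q_z(\phi)~.
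\end{equation}
At anisotropic energies $Y=1$, and (\ref{eq:final}) is (b). For (a), sum
(\ref{eq:final}) over $x$ with $\phi=Y^{\mathsf T}\psi$, and use
Lemma~\ref{lem:red}, (\ref{eq:L}) and (\ref{eq:same}). For (c), apply
Lemma~\ref{lem:peak} to the doubled system at a site where $|\Psi|$ is
maximal, and note that
$q_z(\Psi)\leq C\max_t\|(\Psi^*(\partial_tH)\Psi)^\circ\|$. The weights of
the proposition are a constant multiple of those of the reduced system or,
if $J$ is irreducible, of the sum of the weights of the two systems. The law
of $v$ entered only through independence and (\ref{eq:small}), which gives
the last assertion.
\end{proof}

\end{document}
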